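\documentclass[a4paper]{amsart}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\cf}{cf}
\let\leq\leqslant
\let\geq\geqslant
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\SVC}{\mathsf{SVC}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\power}{\mathcal P}
\newcommand{\tup}[1]{\langle#1\rangle}

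\subjclass[2020]{Primary 03E55; Secondary 03E25}
\keywords{supercompact cardinals, small violations of choice, $\omega$-J\'onsson cardinals}
\title{A short proof of the Axiom of Choice Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Duncan, Goldberg, and Karagila showed in $\ZF$ that if there is a supercompact cardinal, then either all large enough regular cardinals are $\omega$-J\'onsson, or every $L(\power^\alpha(\Ord))$ satisfies Blass' \emph{Small Violations of Choice}, but not both. We give a short proof of this theorem which uses no forcing, no ultrafilters, and no ordinal definability. The required surjections are read off the supercompact embeddings, and a Hartogs number argument moves them into the inner models.
\end{abstract}
\maketitle

\section{Introduction}
Large cardinals tend to eliminate intermediate possibilities for the structure of the universe. The best known example is Woodin's HOD Dichotomy \cite{WDR}: given an extendible cardinal, $\HOD$ either computes successors of large singular cardinals correctly, or regards every large regular cardinal as measurable. In $\ZF$ one may ask whether large cardinals similarly restrict the ways in which the Axiom of Choice can fail.

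The mild failures are described by Blass' principle of \emph{Small Violations of Choice}, or $\SVC$ \cite{Blass}. It asserts that there is a set $S$ such that every set is an image of $S\times\eta$ for some ordinal $\eta$, and it holds precisely when some set forcing restores the Axiom of Choice. An extreme failure is the existence of $\omega$-J\'onsson cardinals, which $\ZFC$ refutes. The purpose of this paper is to give a simpler proof of the following theorem of $\ZF$, due to Duncan, Goldberg, and Karagila \cite[Theorem~3.3]{DGK}.

\begin{mainthm}[Axiom of Choice Dichotomy]
If there is a supercompact cardinal, then exactly one of the following is true:
\begin{enumerate}
\item All sufficiently large regular cardinals are $\omega$-J\'onsson.
\item $L(\power^\alpha(\Ord))\models\SVC$ for every ordinal $\alpha$.
\end{enumerate}
\end{mainthm}

The theorem improves a result of Woodin \cite[Theorem~229]{Woodin}, which assumes the HOD Conjecture and a stronger large cardinal. The only earlier proof of the dichotomy known to us is the one in \cite{DGK}. It well-orders the $\kappa$-complete measures on each ordinal, and uses the completely definable sets of \cite{Goldberg} together with Vop\v{e}nka's theorem to produce an inner model of $\ZFC$. Bukovsk\'y's criterion \cite{Bukovsky} then places $L(\power(\Ord))$ inside a generic extension of that model, and the intermediate model theorem of Karagila and Schilhan \cite{KS} gives $\SVC$. A separate forcing argument shows that (1) and (2) exclude each other.

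None of these steps is needed here. We work instead with the following statement about $V$:
\[\text{there is a set $S$ such that each $\power(\delta)$ is an image of $S\times\eta$ for some ordinal $\eta$.}\]
If (1) fails, then the surjections are simply $(e,\xi)\mapsto j(e)(\xi)$, where $j$ is a supercompact embedding and $e$ is a sequence of subsets of its critical point (Theorem~\ref{thm:seed}). Any such surjection can be replaced by one defined from a set of ordinals, so the statement passes down to $L(\power^\alpha(\Ord))$ (Lemma~\ref{lem:down}). The same replacement shows that (1) and (2) are incompatible.

Several ideas are taken from earlier work. Lemma~\ref{lem:solovay} is Solovay's \cite{Solovay}, and we follow its choiceless proof in \cite[Lemma~3.10]{DGK}. Representing a set of ordinals by its collapsed traces is standard, and is used in \cite[Lemma~3.12]{DGK}. Lemma~\ref{lem:factor} and Theorem~\ref{thm:up} are versions of \cite[Lemma~2.4 and Theorem~2.5]{DGK}, and the latter is credited there to Woodin \cite[Remark~232]{Woodin}. Lemma~\ref{lem:down} uses the idea behind Vop\v{e}nka's theorem (see \cite[\S2]{WDR}), with the definability and the forcing removed. Everything is proved below except for two textbook results, Facts~\ref{fact:LX} and~\ref{fact:EH}.

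\subsection*{AI Declaration}
This paper was researched and written by an AI system.

\section{Preliminaries}
Our base theory is $\ZF$. We write $X\leq^*Y$ when $X$ is the range of a partial function on $Y$, and $Y^X$ for the set of functions from $X$ to $Y$. The \emph{Hartogs number} $\aleph(X)$ is the least ordinal which does not inject into $X$. For a set of ordinals $X$, the subsets of $X$ of order type $\alpha$ form the set $[X]^\alpha$.

For an ordinal $\delta$, let $\power^0(\delta)=\delta$ and $\power^{\alpha+1}(\delta)=\power(\power^\alpha(\delta))$, with unions at limit stages. These sets are transitive and increase with both $\alpha$ and $\delta$. In particular, if $\alpha>0$, then each element of $\power^\alpha(\delta)$ is a subset of $\power^\beta(\delta)$ for some $\beta<\alpha$. By induction, $\power^\alpha(\delta)^M=\power^\alpha(\delta)\cap M$ for every inner model $M$ of $\ZF$. The inner model $L(\power^\alpha(\Ord))$ is $\bigcup\{L(\power^\alpha(\delta))\mid\delta\in\Ord\}$.

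\begin{definition}
A set $S$ is a \emph{seed for} $X$ if $X\leq^*S\times\eta$ for some ordinal $\eta$. It is a \emph{seed for $\power^\alpha(\Ord)$} if it is a seed for $\power^\alpha(\delta)$ for every ordinal $\delta$. The principle $\SVC(S)$ says that $S$ is a seed for every set, and $\SVC$ says that there is such an $S$.\footnote{Requiring the surjections to be total gives the same principle.}
\end{definition}

Any well-orderable set may be used in place of $\eta$. So if $S$ is a seed for $X$, then $S^{<\omega}$ is a seed for $X^{<\omega}$. Clearly $S$ is also a seed for every $Y\leq^*X$, and $Z\times S$ is a seed for $Z\times X$.

Each element of $L(X)$ is definable in some level of $L(X)$ from $X$, ordinals, and finitely many elements of the transitive closure of $X$. This gives the following familiar fact.

\begin{fact}\label{fact:LX}
If $X$ is a transitive set, then $L(X)\models\SVC(X^{<\omega})$.
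\end{fact}

The next observation will be used three times. What matters is that $\theta$ does not depend on $I$.

\begin{lemma}\label{lem:factor}
Let $Z$ be a non-empty set, let $\theta=\aleph(Z)$, and let $I$ be well-orderable. Every $g\colon I\to Z$ has the form $e\circ h$ for some $h\colon I\to\theta$ and $e\colon\theta\to Z$.
\end{lemma}
\begin{proof}
The range of $g$ is a well-orderable subset of $Z$, so it can be enumerated in order type less than $\theta$. Extend this enumeration by a constant to $e\colon\theta\to Z$, and let $h(i)$ be the least $\xi$ with $e(\xi)=g(i)$.
\end{proof}

We first show that having a seed for $\power(\Ord)$ depends only on the sets of ordinals.

\begin{lemma}\label{lem:down}
Suppose that $\power(\Ord)$ has a seed. Then there is an ordinal $\theta$ such that for every $\delta$ there are an ordinal $\eta$ and a function $h\colon\eta\times\delta\to\theta$ for which every subset of $\delta$ has the form
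\begin{equation}\label{eq:pullback}
\{\gamma<\delta\mid h(\xi,\gamma)\in b\}\qquad\text{with }b\subseteq\theta\text{ and }\xi<\eta.
\end{equation}
Consequently, every inner model containing all sets of ordinals satisfies that $\power(\theta)$ is a seed for $\power(\Ord)$.
\end{lemma}
\begin{proof}
Let $S$ be a seed for $\power(\Ord)$ and let $\theta=\aleph(\power(S))$. Given $\delta$, fix a surjection $F\colon S\times\eta\to\power(\delta)$, and define $g\colon\eta\times\delta\to\power(S)$ by
\[g(\xi,\gamma)=\{s\in S\mid\gamma\in F(s,\xi)\}.\]
Write $g=e\circ h$ as in Lemma~\ref{lem:factor}, and for $s\in S$ let $b_s=\{i<\theta\mid s\in e(i)\}$. Then
\[\gamma\in F(s,\xi)\iff s\in e(h(\xi,\gamma))\iff h(\xi,\gamma)\in b_s,\]
so $F(s,\xi)$ has the required form.

An inner model containing all sets of ordinals contains $\power(\theta)$ and $h$, since $h$ is coded by a set of ordinals. So it contains the surjection from $\power(\theta)\times\eta$ onto $\power(\delta)$ given by \eqref{eq:pullback}.
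\end{proof}

Next we pass from sets of ordinals to the iterated power sets.

\begin{theorem}\label{thm:up}
If $\power(\Ord)$ has a seed, then so does $\power^\alpha(\Ord)$ for every $\alpha$.
\end{theorem}
\begin{proof}
Let $S$ be a seed for $\power(\Ord)$. We use induction on $\alpha$, the case $\alpha=0$ being trivial. Let $\alpha>0$. A superset of a seed is a seed, so by the induction hypothesis and Replacement some $T=V_\nu$, with $\nu>0$, is a seed for $\power^\beta(\Ord)$ for all $\beta<\alpha$. Put $Z=\power(T\times T)$ and $\theta=\aleph(Z)$. We show that $Z^\theta\times S$ is a seed for $\power^\alpha(\Ord)$.

Given $\delta$, take $\eta$ so large that $\power^\beta(\delta)\leq^*T\times\eta$ for all $\beta<\alpha$. Let $D=T\times(\eta+1)$ and $d_0=(\varnothing,\eta)$. For a well-founded relation $E$ on $D$, define $\pi_E(d)=\{\pi_E(c)\mid c\mathrel Ed\}$ by recursion.

If $x\in\power^\alpha(\delta)$, then $x\subseteq\power^\beta(\delta)$ for some $\beta<\alpha$. So $\power^\beta(\delta)\cup\{x\}$ is transitive, and it is the range of a partial function $F$ on $D$ with $F(d_0)=x$. The relation
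\[E=\{(c,d)\in\dom F\times\dom F\mid F(c)\in F(d)\}\]
is well-founded, and $\pi_E$ agrees with $F$ on $\dom F$ by induction on $E$. Hence $x=\pi_E(d_0)$, and the partial map $E\mapsto\pi_E(d_0)$ shows that $\power^\alpha(\delta)\leq^*\power(D\times D)$.

Let $I=(\eta+1)\times(\eta+1)$. Taking sections identifies $\power(D\times D)$ with $Z^I$, so Lemma~\ref{lem:factor} gives
\[\power^\alpha(\delta)\leq^*Z^I\leq^*Z^\theta\times\theta^I.\]
Finally, $\theta^I\subseteq\power(I\times\theta)$ and $I\times\theta$ is well-orderable, so $S$ is a seed for $\theta^I$.
\end{proof}

\begin{corollary}\label{cor:equiv}
$\power(\Ord)$ has a seed if and only if $L(\power^\alpha(\Ord))\models\SVC$ for every $\alpha$.
\end{corollary}
\begin{proof}
If $L(\power(\Ord))\models\SVC(S)$, then $S$ is a seed for every $\power(\delta)$, as these sets belong to $L(\power(\Ord))$.

Conversely, suppose that $\power(\Ord)$ has a seed, and let $M=L(\power^\alpha(\Ord))$. If $\alpha=0$, then $M=L$, so assume $\alpha>0$. Then $M$ contains all sets of ordinals, and by Lemma~\ref{lem:down} it satisfies the hypothesis of Theorem~\ref{thm:up}. Applying that theorem inside $M$, we get a set $T$ which, in $M$, is a seed for every $\power^\alpha(\delta)^M=\power^\alpha(\delta)$. Each $Y\in M$ lies in some $L(\power^\alpha(\delta))$, so by Fact~\ref{fact:LX}, $\power^\alpha(\delta)^{<\omega}$ is a seed for $Y$ in $M$. Therefore $M\models\SVC(T^{<\omega})$.
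\end{proof}

\section{The dichotomy for a supercompact cardinal}
We use the same two definitions as \cite{DGK}.

\begin{definition}
A \emph{$\lambda$-supercompact embedding for $\kappa$} is an elementary embedding $j\colon V_\beta\to N$ with critical point $\kappa$ and $j(\kappa)>\lambda$, where $\beta\geq\lambda$ and $N$ is a transitive set with $N^{V_\lambda}\subseteq N$. The cardinal $\kappa$ is \emph{supercompact} if such an embedding exists for every $\lambda$.
\end{definition}

We only need the consequence that $N$ contains all sequences of its elements of length at most $\lambda$. We will always take $\lambda$ to be a limit ordinal above the other ordinals we have fixed. The sets to which $j$ is applied then lie in $V_\lambda$, and $V_\beta$ evaluates their definitions correctly.

\begin{definition}
An infinite cardinal $\delta$ is \emph{$\omega$-J\'onsson} if no $f\colon[\delta]^\omega\to\delta$ satisfies $f``[H]^\omega=\delta$ for all $H\in[\delta]^\delta$.
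\end{definition}

\begin{fact}[{Erd\H{o}s--Hajnal \cite{EH}; see \cite[Theorem~23.13]{Kanamori}}]\label{fact:EH}
$\ZFC$ proves that no infinite cardinal is $\omega$-J\'onsson.
\end{fact}

\begin{theorem}[Axiom of Choice Dichotomy]\label{thm:main}
If there is a supercompact cardinal, then exactly one of the following is true:
\begin{enumerate}
\item All sufficiently large regular cardinals are $\omega$-J\'onsson.
\item $L(\power^\alpha(\Ord))\models\SVC$ for every ordinal $\alpha$.
\end{enumerate}
\end{theorem}

By Corollary~\ref{cor:equiv}, we have to show that (1) fails exactly when $\power(\Ord)$ has a seed. We start by assuming that there is a seed.

\begin{proposition}\label{prop:notJ}
If $\power(\Ord)$ has a seed, then no sufficiently large regular cardinal is $\omega$-J\'onsson.
\end{proposition}
\begin{proof}
Let $\theta$ be given by Lemma~\ref{lem:down}, let $\delta>\theta$ be regular, and let $h\colon\eta\times\delta\to\theta$ be as in that lemma. Let $W=L[c]$, where $c$ is a set of ordinals coding $h$. As $W\models\ZFC$, Fact~\ref{fact:EH} gives some $f\in W$ witnessing that $\delta$ is not $\omega$-J\'onsson in $W$. Extend $f$ to all of $[\delta]^\omega$ by giving it the value $0$ outside $W$.

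Let $H\in[\delta]^\delta$. By \eqref{eq:pullback}, there are $b\subseteq\theta$ and $\xi<\eta$ such that $H$ is the union of the sets
\[H_i=\{\gamma<\delta\mid h(\xi,\gamma)=i\},\qquad i\in b,\]
each of which is in $W$. Since $\delta>\theta$ is regular, some such $H_i$ has order type $\delta$. Then $f``[H]^\omega\supseteq f``([H_i]^\omega\cap W)=\delta$.
\end{proof}

For the other direction we need to recover $j\restriction\delta$ from a single ordinal.

\begin{lemma}[Solovay]\label{lem:solovay}
Let $\kappa<\delta<\lambda$, where $\delta$ is regular and not $\omega$-J\'onsson and $\lambda$ is a limit ordinal. Let $j\colon V_\beta\to N$ be a $\lambda$-supercompact embedding for $\kappa$, and let $\rho=\sup j``\delta$. There is a sequence $s=\tup{s_\eta\mid\eta\leq\delta}$ of partial functions from $\delta$ to $\delta$ such that $j(s)_\rho=j\restriction\delta$.
\end{lemma}
\begin{proof}
Let $f$ witness that $\delta$ is not $\omega$-J\'onsson. Call $C\subseteq\eta$ an \emph{$f$-club in $\eta$} if it is unbounded in $\eta$, and every $x\in[C]^\omega$ satisfies $f(x)\in C$ and $\sup x\in C\cup\{\eta\}$. Let $s_\eta$ be the increasing enumeration of the set of those $\gamma<\eta$ which belong to every $f$-club in $\eta$.

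We have $\rho\leq j(\delta)$ and $j``\delta\in N$. As $N$ is closed under $\omega$-sequences, it is correct about which of its elements are $j(f)$-clubs in $\rho$. By elementarity, it suffices to show that $j``\delta$ is a $j(f)$-club in $\rho$ which is contained in every other. Note that $j(x)=j``x$ for all $x\in[\delta]^\omega$, since $j$ fixes $\omega$ and its elements.

Every $y\in[j``\delta]^\omega$ is $j(x)$ for some $x\in[\delta]^\omega$, and $\sup x<\delta$ by regularity. So $j(f)(y)=j(f(x))$ and $\sup y=j(\sup x)$ both belong to $j``\delta$. Thus $j``\delta$ is a $j(f)$-club in $\rho$.

Now let $C$ be any $j(f)$-club in $\rho$. Starting from any ordinal below $\rho$, alternately pass to the next element of $C$ and to the next element of $j``\delta$. As $\cf(\rho)=\delta>\omega$, the supremum of the first $\omega$ steps is below $\rho$, and so it lies in both sets. Hence $H=\{\gamma<\delta\mid j(\gamma)\in C\}$ is unbounded in $\delta$, and has order type $\delta$. Every $\gamma<\delta$ is therefore $f(x)$ for some $x\in[H]^\omega$, and then $j(\gamma)=j(f)(j``x)\in C$.
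\end{proof}

\begin{theorem}\label{thm:seed}
Let $\kappa$ be supercompact and let $\theta=\aleph(\power(\kappa))$. If $\delta>\kappa$ is regular and not $\omega$-J\'onsson, then $\power(\kappa)^\theta$ is a seed for $\power(\delta)$.
\end{theorem}
\begin{proof}
Take a limit ordinal $\lambda$ above $\delta$ and $\theta$, a $\lambda$-supercompact embedding $j$ for $\kappa$, and $\rho$ and $s$ as in Lemma~\ref{lem:solovay}. Given $A\subseteq\delta$, define $g\colon\delta+1\to\power(\kappa)$ by
\[g(\eta)=\{\gamma\in\kappa\cap\dom s_\eta\mid s_\eta(\gamma)\in A\}.\]
Since $j(s)_\rho=j\restriction\delta$ and $\delta<j(\kappa)$,
\[j(g)(\rho)=\{\gamma<\delta\mid j(\gamma)\in j(A)\}=A.\]
By Lemma~\ref{lem:factor}, $g=e\circ h$ for some $h\colon\delta+1\to\theta$ and $e\in\power(\kappa)^\theta$. So $A=j(e)(\xi)$, where $\xi=j(h)(\rho)<j(\theta)$. Therefore the range of the function
\[(e,\xi)\mapsto j(e)(\xi),\qquad(e,\xi)\in\power(\kappa)^\theta\times j(\theta),\]
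includes $\power(\delta)$.
\end{proof}

\begin{remark}
In \cite[Lemma~3.12]{DGK} the function corresponding to $g$ is coded by a subset of $\kappa$. That step needs further argument, as the domain of the function is larger than $\kappa$. It is the range which is small, and the factorisation above absorbs the rest of $g$ into the ordinal $\xi$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\kappa$ be supercompact. If (1) fails, then by Theorem~\ref{thm:seed} one set is a seed for $\power(\delta)$ for arbitrarily large $\delta$, and hence for all $\delta$. So (2) holds by Corollary~\ref{cor:equiv}.

If (2) holds, then by Corollary~\ref{cor:equiv} and Proposition~\ref{prop:notJ} no sufficiently large regular cardinal is $\omega$-J\'onsson. To conclude that (1) fails, we check that there are arbitrarily large regular cardinals. Let $\lambda>\kappa$ be a limit ordinal and let $j\colon V_\beta\to N$ be a $\lambda$-supercompact embedding for $\kappa$. Being a critical point, $\kappa$ is regular, so $j(\kappa)$ is regular in $N$. Since $j(\kappa)>\lambda$ and $N$ is closed under sequences of length at most $\lambda$, the regular cardinal $\cf(j(\kappa))$ is greater than $\lambda$.
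\end{proof}

\section{Conclusions}
The argument gives slightly more than was stated. The target models need only be closed under sequences of length at most $\lambda$, rather than under functions on $V_\lambda$. Moreover, in case (2) \emph{every} sufficiently large regular cardinal fails to be $\omega$-J\'onsson. On the other hand, we obtain no information about the completely definable sets, which \cite{DGK} also uses to study the {\L}o\'s Property.

The seeds constructed in Theorem~\ref{thm:up} grow with $\alpha$, whereas $\SVC$ in $V$ requires one seed for all $\alpha$. Our proof therefore does not settle the following question, a relative of Woodin's Axiom of Choice Conjecture, which we state in the form provided by Corollary~\ref{cor:equiv} and Theorem~\ref{thm:main}.

\begin{question}[{Duncan--Goldberg--Karagila \cite[Question~5.1]{DGK}}]
If there is an extendible cardinal and $\power(\Ord)$ has a seed, must $\SVC$ hold?
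\end{question}

\end{document}
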